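\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sys}[1]{\textup{\textsf{#1}}}
\newcommand{\RCAo}{\sys{RCA}_0^\omega}
\newcommand{\ACA}{\sys{ACA}_0}
\newcommand{\ACAo}{\sys{ACA}_0^\omega}
\newcommand{\ATR}{\sys{ATR}_0}
\newcommand{\PCA}[1]{\Pi^1_{#1}\textup{-}\sys{CA}_0}
\newcommand{\FIVEo}{\PCA{1}^\omega}
\newcommand{\Z}{\sys{Z}}
\newcommand{\TT}{\sys{TT}}
\newcommand{\AC}{\sys{AC}}
\newcommand{\ZFCm}{\sys{ZFC}^-}
\newcommand{\BW}{\sys{BW}}
\newcommand{\DOM}{\sys{DOM}}
\newcommand{\JD}{\sys{JD}^2}
\newcommand{\CBN}{\sys{CB}\N}
\newcommand{\cocode}{\sys{cocode}}
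\newcommand{\Sus}{\sys{S}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\pow}{\mathcal{P}}

\begin{document}
\title[On the explosive power of Bolzano-Weierstrass]{On the explosive power of the Bolzano-Weierstrass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher-order Reverse Mathematics, Bolzano-Weierstrass theorem, Suslin functional, type theory, Cantor-Bernstein theorem}
\subjclass[2020]{03B30, 03F35, 03E45}

\begin{abstract}
A theorem is \emph{explosive} if it is weak in isolation but strong in the presence of a comprehension functional. Normann and Sanders have shown that the Bolzano-Weierstrass theorem for countable subsets of Cantor space takes the Suslin functional to $\Pi^1_2$-comprehension. We show that the same theorem, stated with a parameter and for sets of every finite type, explodes as far as any theorem of type theory can. Together with Kleene's $\exists^2$, it is conservative over $\ATR$, and hence predicatively reducible. Together with the Suslin functional, it proves the same $\Pi^1_4$-sentences as \emph{full simple type theory with the Axiom of Choice}. Within third-order arithmetic, the Jordan decomposition theorem with a parameter already takes the Suslin functional to the strength of full second-order arithmetic. At the other extreme, we prove the conjecture of Normann and Sanders that the Cantor-Bernstein theorem for $\N$ is not explosive: it is conservative over every second-order theory containing $\ACA$.
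\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and caveat}
Reverse Mathematics (RM hereafter) measures a theorem by the axioms needed to prove it. In Kohlenbach's higher-order RM (\cite{Koh}), the outcome can depend dramatically on which functionals are present. The central example is the Bolzano-Weierstrass theorem in the following form:
\begin{center}
\emph{a countable subset of $2^\N$ has a pointwise supremum},
\end{center}
where `countable' means that there is an injection to $\N$. Normann and Sanders show in \cite{NS} that this theorem is equivalent to a long list of classical results, among them the principle $\cocode_0$ that countable sets of reals can be enumerated. They also show that it is \emph{explosive} (\cite{NSunc,NS}). Indeed, with Kleene's $\exists^2$ it yields $\ATR$, while with the Suslin functional, the higher-order form of $\PCA{1}$, it yields the far stronger $\PCA{2}$.

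\smallskip

Three of the five guiding questions in \cite[\S1.2]{NS} concern the cause of this explosion, as does the conjecture in \cite[\S2.3]{NS}. Behind them lies a more basic question.
\begin{center}
\emph{How far can a predicatively reducible theorem explode?}
\end{center}
We show that the step from $\PCA{1}$ to $\PCA{2}$ is only the beginning. The Bolzano-Weierstrass theorem for countable sets makes sense at every finite type. In this generality, it is still no stronger than $\ATR$, but the Suslin functional turns it into a system as strong as all of type theory.

\smallskip

Finally, a caveat: `as strong as' refers to $\Pi^1_4$-consequences, which include all consistency statements. We do not claim that the comprehension axioms of type theory themselves become provable.

\subsection{From predicativity to type theory}\label{over}
We state our results and compare them to earlier work. Precise definitions are in Section \ref{prelim}.

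\smallskip

First of all, we make two changes to the centred form of the Bolzano-Weierstrass theorem. We replace $2^\N$ by $2^D$, where $D$ is a set of any finite type, and we let the countable set depend on a parameter. The result is called $\BW^\omega$ (Principle \ref{bw}). It is a theorem of classical simple type theory $\TT$, with no use of the Axiom of Choice $\AC$. Our main results are as follows.

\begin{thm}\label{A}
Every model of $\ATR$ is the second-order part of a model of $\ACAo+\BW^\omega$. The latter system has the same second-order theorems as $\ATR$.
\end{thm}

\begin{thm}\label{B}
The systems $\FIVEo+\BW^\omega$, $\TT$, and $\TT+\AC$ prove the same $\Pi^1_4$-sentences. In particular, the first system proves the consistency of $n$-th order arithmetic for each $n$.
\end{thm}

By Theorem \ref{A}, adding the second-order axiom $\PCA{1}$ to $\ACAo+\BW^\omega$ yields nothing beyond $\PCA{1}$. By Theorem \ref{B}, adding its uniform version yields the strength of $\TT$. No theorem of $\TT+\AC$ can explode further.

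\smallskip

Secondly, the first step of this explosion is visible in elementary real analysis. Let $\JD$ be the Jordan decomposition theorem with one real parameter (Principle \ref{jd}).

\begin{thm}\label{C}
The system $\FIVEo+\JD$ proves the same $\Pi^1_4$-sentences as full second-order arithmetic $\Z_2$.
\end{thm}

Thirdly, let $\CBN$ be the Cantor-Bernstein theorem for $\N$ (Principle \ref{cbn}). It is conjectured in \cite[\S2.3]{NS} that $\FIVEo+\CBN$ does not prove $\PCA{2}$. We prove this in a strong form.

\begin{thm}\label{D}
Every countable model of $\ACA$ is the second-order part of a model of $\ACAo+\CBN$ in which there is a bijection from $[0,1]$ to $\N$. If the given model satisfies $\PCA{k}$, the expansion also satisfies $(\Sus_k^2)$. In particular, $\FIVEo+\CBN$ is conservative over $\PCA{1}$.
\end{thm}

Fourth, we discuss earlier work. The conservativity of $\ACAo+\cocode_0$ over $\ATR$ is noted by Sanders in \cite{San26}, based on Hunter's term models (\cite{Hun}). These models contain only arithmetical functionals and do not satisfy $\BW^\omega$. Third-order theorems that reach $\Z_2$ are known, for instance from \cite{SanHard}. To our knowledge, all of them are already impredicative over $\ACAo$, as they yield forms of Feferman's projection principle. The closest precursor of Theorem \ref{B} is the computational result \cite[Theorem 4.6]{NSunc}: \emph{assuming $V=L$}, a realiser for the Bolzano-Weierstrass theorem and the Suslin functional compute $\exists^3$. We take from there the idea of searching along the constructible well-order. We iterate it through all types, and we make no set-theoretic assumption.

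\smallskip

Two further tools are borrowed. The type structures in Section \ref{clones} are built like the quasi-Borel spaces of \cite{HKSY}; the Borel functionals already appear as a third-order model in \cite{Sch}. The representation of levels of $L$ by their theories in Section \ref{expl} goes back to \cite{BP}.

\smallskip

Finally, one observation explains both Theorem \ref{A} and Theorem \ref{B}. Call $D$ \emph{searchable} if some functional decides whether a subset of $D$ is empty (the term is from \cite{Esc}). If a singleton $\{a\}\subseteq 2^D$ has a characteristic function, then $D$ is searchable, because $F\subseteq D$ is empty exactly when changing $a$ on $F$ returns $a$. Hence the Bolzano-Weierstrass theorem for $2^D$ only has content for searchable $D$. In a Borel world, such sets are countable and nothing happens above the reals. The Suslin functional instead provides a searchable copy of $\omega_1^L$. From then on, each searchable well-order gives rise to a searchable copy of the next cardinal of $L$.

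\subsection{Preliminaries and definitions}\label{prelim}
We assume familiarity with \cite{Sim} and with the base theory $\RCAo$ from \cite{Koh}.

\subsubsection{Some axioms}
The axiom $(\exists^{n+2})$ provides a functional that decides, for $Y$ of type $n+1$, whether $Y(a)=0$ for some $a$ of type $n$. The axiom $(\Sus^2_k)$ provides a functional that decides $\Sigma^1_k$-formulas in normal form; for $k=1$ this is the Suslin functional. We put
\[
\ACAo\equiv\RCAo+(\exists^2),\quad \FIVEo\equiv\RCAo+(\Sus_1^2),\quad \TT\equiv\RCAo+\{(\exists^{n+2}):n\geq 0\}.
\]
The schema $\AC$ is choice for all formulas and all finite types. The theory $\ZFCm$ is set theory without Power Set, with Collection and the well-ordering principle.

\subsubsection{Sets and spaces}
As in \cite{NS}, sets are given by characteristic functionals.

\begin{defi}[Spaces]\label{space}
The natural numbers form a \emph{space of level $0$}. If $D$ is a subset of a space of level $n$, then the collection $2^D$ of subsets of $D$ is a \emph{space of level $n+1$}. A \emph{set} is a subset of a space.
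\end{defi}

Two functionals name the same element of $2^D$ if they agree on $D$. Formally, a space of level $n$ consists of the fixed points of an idempotent $r$ on type $n$. For $\N$, this is the identity. If $D$ is a subset of the space given by $r$, then $2^D$ is given by
\[
r^+(a):=\lambda d.\,[\,r(d)\in D\wedge a(r(d))\neq 0\,],
\]
where square brackets denote truth values. Quantifying over spaces of level $n$ thus amounts to quantifying over $n$ characteristic functionals.

\subsubsection{The principles}
Below, a \emph{family} is given by a single functional, and its index $x$ ranges over tuples of objects of arbitrary fixed finite types.

\begin{princ}[$\BW_n$]\label{bw}
Let $2^D$ be a space of level at most $n$. Let $(A_x)$ be a family of subsets of $2^D$ and $(Y_x)$ a family of maps to $\N$, with $Y_x$ injective on $A_x$. Then the pointwise suprema of the $A_x$ form a family $(s_x)$, i.e.\ for all $x$ and $d\in D$,
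\[
s_x(d)=1\leftrightarrow(\exists a\in A_x)(a(d)=1).
\]
\end{princ}
We write $\BW^\omega$ for the collection of all $\BW_n$. The instance with $D=\N$ and no index is $\sys{BWC}_0^{\sys{pwo}}$ from \cite{NS}. Clearly, $\BW_n$ follows from $(\exists^2)+(\exists^{n+2})$. It is convenient to work with the following version, which says that a function given by its graph has a domain.

\begin{princ}[$\DOM_n$]
Let $2^D$ be a space of level at most $n$, and let $(G_x)$ be a family of subsets of $2^D$ with at most one element each. Then $\{x:G_x\neq\emptyset\}$ exists.
\end{princ}

\begin{lem}[$\ACAo$]\label{dom}
We have $\BW_n\leftrightarrow\DOM_n$.
\end{lem}
\begin{proof}
Assume $\DOM_n$. For each triple $(x,d,m)$, at most one $a\in A_x$ satisfies $Y_x(a)=m$ and $a(d)=1$. Apply $\DOM_n$ to this family and quantify over $m$ using $\exists^2$.

Conversely, assume $\BW_n$. If $D$ is empty, then $2^D$ has one element and there is nothing to prove. Otherwise fix $d_0\in D$. Let $s_x$ be the supremum of $G_x$ and $s'_x$ the supremum of $\{1-a:a\in G_x\}$. Then $G_x\neq\emptyset$ if and only if $s_x(d_0)=1$ or $s'_x(d_0)=1$.
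\end{proof}

\section{Bolzano-Weierstrass without the Suslin functional}\label{pred}
\subsection{Introduction}
We prove Theorem \ref{A}. In Section \ref{clones}, we give a general method for expanding a second-order model to all finite types; it is used again for Theorem \ref{D}. In Section \ref{borel}, we apply it to the Borel maps. The main point is that \emph{every} set in the resulting model, of whatever type, obeys a version of the perfect set theorem.

\subsection{Type structures from clones}\label{clones}
Let $(M,S)$ be a model of $\ACA$, where we view $S$ as a set of functions from $M$ to $M$. Each $x\in S$ codes a sequence $((x)_n)_{n\in M}$.

\begin{defi}[Clone]
A \emph{clone} is a collection $\mathcal{C}$ of maps from $S$ to $S$ such that:
\begin{enumerate}
\item[(C1)] $F\in\mathcal C$ whenever `$F(x)(n)=m$' is arithmetical, with parameters from $S$;
\item[(C2)] for $F,G\in\mathcal C$, the maps $F\circ G$ and $x\mapsto F(x)\oplus G(x)$ are in $\mathcal C$;
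\item[(C3)] for $F\in\mathcal C$, there is $F^*\in\mathcal C$ with $(F^*(x))_n=F((x)_n)$ for all $x$ and $n$.
\end{enumerate}
\end{defi}

Given a clone, we define for each type $\sigma$ a set $X_\sigma$ and a set $P_\sigma$ of maps from $S$ to $X_\sigma$, called \emph{plots}:
\begin{itemize}
\item $X_0:=M$, and $P_0$ consists of the maps $x\mapsto F(x)(0)$ with $F\in\mathcal C$;
\item $X_{\sigma\to\tau}$ consists of all $f:X_\sigma\to X_\tau$ with $f\circ p\in P_\tau$ for all $p\in P_\sigma$;
\item $P_{\sigma\to\tau}$ consists of all $q:S\to X_{\sigma\to\tau}$ such that $x\mapsto q(F(x))(p(x))$ is in $P_\tau$ for all $F\in\mathcal C$ and $p\in P_\sigma$.
\end{itemize}
A map $f:X_{\sigma_1}\times\dots\times X_{\sigma_k}\to X_\tau$ is \emph{admissible} if $x\mapsto f(p_1(x),\dots,p_k(x))$ is a plot whenever the $p_i$ are plots.

\begin{lem}\label{model}
The sets $X_\sigma$ form a model of $\ACAo$ with $X_1=S$ and $X_2=P_0$. A map belongs to this model, after currying, if and only if it is admissible.
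\end{lem}
\begin{proof}
First of all, constant maps are plots, and plots are closed under precomposition with members of $\mathcal C$; both facts are immediate from the definitions. Application is admissible (take $F$ to be the identity), and admissible maps are closed under substitution.

Now let $f(\bar a,b)$ be admissible. Since constants are plots, $\lambda b.f(\bar a,b)$ is in the model for each $\bar a$. Since plots are closed under precomposition, $\bar a\mapsto\lambda b.f(\bar a,b)$ is admissible. This proves the final claim of the lemma and shows that the model is closed under $\lambda$-abstraction. Extensionality holds because the objects are actual functions.

\smallskip

Secondly, we show that $X_1=S$ and $P_1=\mathcal C$. The inclusions from right to left follow from (C1) and (C2). If $f\in X_1$, then $f(x(0))=F(x)(0)$ for some $F\in\mathcal C$. Applying $F^*$ to the sequence of constant functions shows that $f\in S$. If $q\in P_1$, then the definition of $P_1$ provides $F\in\mathcal C$ with $q(y)(n)=F(\langle n\rangle*y)(0)$. Hence $q$ is the composite of $F^*$ with two arithmetical maps, and $q\in\mathcal C$. It follows that $X_2=P_0$.

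\smallskip

Finally, the arithmetical operations, the type zero recursor, and Feferman's $\mu$ are arithmetically definable operations on numbers and elements of $S$, up to the coding of pairs. They are therefore admissible. Every quantifier-free formula is equivalent to an equation $t=_00$. Hence quantifier-free induction follows from $X_1=S$, and $\sys{QF-AC}^{1,0}$ follows by applying $\mu$.
\end{proof}

\subsection{The Borel model}\label{borel}
Let $(M,S)$ be a model of $\ATR$. We use the following theorems of $\ATR$, where all formulas may contain parameters.
\begin{enumerate}
\item[(B1)] The $\Sigma^1_1$ axiom of choice holds (\cite[V.8.3]{Sim}).
\item[(B2)] The $\Delta^1_1$-sets are the Borel sets, and the domain of a single-valued Borel relation is Borel (\cite[V.3.4, V.3.10, V.3.11]{Sim}).
\item[(B3)] A $\Sigma^1_1$-set that is not covered by a sequence contains a perfect set. A tree whose paths are not covered by a sequence has a non-empty perfect subtree (\cite[V.4.3, V.5.5]{Sim}).
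\item[(B4)] For a $\Delta^1_1$-set $B$ of pairs $(T,s)$, there are trees $U_T$, arithmetical uniformly in $T$, such that $(s,w)\mapsto s$ is a bijection from the paths of $U_T$ onto the section $B_T$. This combines (B2), the existence and uniqueness of evaluation maps, and the normal form with unique witnesses (\cite[V.3.3, V.5.4]{Sim}).
\item[(B5)] No $\Sigma^1_1$-formula holds of exactly the well-founded trees (\cite[V.1.9]{Sim}).
\end{enumerate}
By (B1), the maps $F:S\to S$ for which `$F(x)(n)=m$' is $\Sigma^1_1$ form a clone. We call the associated model the \emph{Borel model}. Its subsets of $S$ are exactly the $\Delta^1_1$-sets. For the rest of this section, all sets and maps belong to the Borel model.

\begin{defi}
A set $D$ is \emph{small} if there are mutually inverse maps between $D$ and a subset of $\N$. It is \emph{large} if there are maps $i:2^\N\to D$ and $\rho:D\to 2^\N$ such that $\rho\circ i$ is the identity.
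\end{defi}

\begin{lem}\label{dich}
In the Borel model, the following hold.
\begin{enumerate}
\item[(a)] A subset of $2^\N$ is small if it is covered by a sequence, and large otherwise.
\item[(b)] If $D$ is large, then every non-empty $E\subseteq 2^D$ is large.
\item[(c)] Every set is small or large.
\end{enumerate}
\end{lem}
\begin{proof}
For item (a), if the set is covered by a sequence, discard the repetitions and the non-members. Otherwise it contains a perfect set by (B3). The latter is the image of $2^\N$ under an arithmetical map with an arithmetical left inverse.

\smallskip

For item (b), fix $a\in E$. Since $D$ is large and $\N\times\N^\N$ is an arithmetical retract of $2^\N$, there are maps $j:\N\times\N^\N\to D$ and $\pi:D\to\N\times\N^\N$ with $\pi\circ j$ the identity. For a tree $T\subseteq\N^{<\N}$ and $s\in 2^\N$, define $a_{T,s}\in 2^D$ by
\[
a_{T,s}(d):=\begin{cases}
s(n) & \text{if $\pi(d)=(n,y)$ and $y$ is a path of $T$},\\
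a(d) & \text{otherwise}.
\end{cases}
\]
The map $(T,s)\mapsto a_{T,s}$ is defined by a term. Hence $B:=\{(T,s):a_{T,s}\in E\}$ is a $\Delta^1_1$-set. Let $U_T$ be as in (B4).

If $T$ is well-founded, then $a_{T,s}=a$ for all $s$. Thus $B_T=2^\N$, and $U_T$ has a non-empty perfect subtree by (B3). Having such a subtree is a $\Sigma^1_1$-property of $T$. By (B5), it also holds for some tree $T$ that has a path $y$.

For this $T$, the set $B_T$ is not covered by a sequence. Indeed, otherwise (B1) would list the paths of $U_T$, whereas a perfect tree has a path outside any given sequence. By item (a), $B_T$ is large, say via $i_0$ and $\rho_0$. We have $a_{T,s}(j(n,y))=s(n)$ for all $s$ and $n$. Therefore
\[
i(s):=a_{T,i_0(s)}\quad\text{and}\quad\rho(b):=\rho_0\big(\lambda n.\,b(j(n,y))\big)
\]
witness that $E$ is large.

\smallskip

Item (c) follows by induction on the level. Subsets of $\N$ are small. Let $E\subseteq 2^D$. If $D$ is small, then there are mutually inverse maps between $E$ and a subset of $2^\N$, and item (a) applies. If $D$ is large, then $E$ is empty or item (b) applies.
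\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We verify $\DOM_n$ in the Borel model. Let $(G_x)$ be a family of subsets of $2^D$ with at most one element each. If $D$ is large, then every $G_x$ is empty by Lemma \ref{dich}(b), and we are done.

Otherwise $D$ is small, and we may identify $2^D$ with a subset of $2^\N$. Let $p$ be a tuple of plots for the types of $x$. The relation $\{(s,a):a\in G_{p(s)}\}$ is $\Delta^1_1$ and single-valued. By (B2), its domain $\{s:G_{p(s)}\neq\emptyset\}$ is $\Delta^1_1$. Thus the characteristic function of $\{x:G_x\neq\emptyset\}$ is admissible, and it belongs to the model by Lemma \ref{model}.

By Lemma \ref{dom}, the Borel model satisfies $\BW^\omega$. Conservativity follows by the completeness theorem. Conversely, $\DOM_1$ for arithmetical families indexed by $\N$ implies $\ATR$ by \cite[V.5.2]{Sim}.
\end{proof}

\section{Bolzano-Weierstrass with the Suslin functional}\label{expl}
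\subsection{Introduction}
We prove Theorem \ref{B}. Throughout this section, we fix $n\geq1$, work in $\FIVEo+\DOM_n$, and fix $X\subseteq\N$. We shall construct sets
\[
D_0=\N,\qquad D_1\subseteq 2^{D_0},\qquad\dots,\qquad D_n\subseteq 2^{D_{n-1}},
\]
where $D_k$ is a searchable copy of the structure that set theorists know as $L_{\omega_k}[X]$, computed in $L[X]$. The Suslin functional is only needed to start the construction.

\smallskip

If $D$ is searchable, then every formula whose quantifiers range over $D$ and $\N$ has a characteristic functional, uniformly in parameters of any type. We call these \emph{$D$-formulas}. Induction on $\N$ is available for them, and equality in $2^D$ is one of them. A relation is \emph{well-founded} if every non-empty subset of its field has a minimal element.

If $D$ is searchable and well-ordered, then a functional selects the least element of each non-empty subset. For $D\subseteq\N$ we use $\mu$. For $D\subseteq 2^{D'}$, the value of the least element at $d'\in D'$ is given by a $D$-formula. In particular, maps into $D$ that are defined by $D$-formulas exist.

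\subsection{Levels and stages}
Fix the usual sentence $\Lambda$ whose transitive models are exactly the structures $(L_\lambda[X],\in,X)$ for limit $\lambda$; it is preserved under unions of chains of end extensions. A \emph{level on $D$} is a well-founded model of $\Lambda$ whose universe is a subset of $D$ and which interprets the predicate by the given set $X$. A level has a definable canonical order, which end extends the orders of its smaller levels and provides definable Skolem functions.

\begin{defi}[Stage]
A \emph{stage} is a set $D$ with a structure $H=(D,\in,X)$ such that:
\begin{enumerate}
\item[(S1)] $D$ is searchable;
\item[(S2)] $H$ is a level;
\item[(S3)] some functional decides whether a binary relation on $D$ is well-founded.
\end{enumerate}
\end{defi}

The first stage is $D_0=\N$, with $H_0=L_\omega[X]$ under the Ackermann coding. Here (S1) is provided by $\exists^2$ and (S3) by the Suslin functional.

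\smallskip

Now fix a stage $(D,H)$ such that $2^D$ has level at most $n$. Since $H$ is closed under finite sequences, we may regard formulas with parameters from $H$ as elements of $D$, and subsets of $D\times D$ as elements of $2^D$.

\begin{lem}[Recursion]\label{rec}
Let $\prec$ be a well-order on a subset of $D$ and let $\varphi$ be a $D$-formula. There is $J\subseteq D\times D$ such that $J_d=\{u:\varphi(u,d,J{\upharpoonright}d)\}$ for all $d$ in the field of $\prec$, where $J{\upharpoonright}d:=\{(c,u)\in J:c\prec d\}$.
\end{lem}
\begin{proof}
Call $K$ a \emph{solution below $d$} if $K=K{\upharpoonright}d$ and $K$ satisfies the recursion equation at all $c\prec d$. This is a $D$-formula. There is at most one such $K$, as two solutions cannot have a least point of difference. By $\DOM_n$, the set
\[
J:=\{(d,u):\text{some solution $K$ below $d$ satisfies }\varphi(u,d,K)\}
\]
exists. By induction along $\prec$, each $J{\upharpoonright}d$ is the solution below $d$. Hence $J$ is as required.
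\end{proof}

With Lemma \ref{rec} in place, the elementary theory of the constructible hierarchy is available for levels on $D$. We need the following facts.
\begin{enumerate}
\item[(L1)] The canonical order of a level on $D$ is a well-order.
\item[(L2)] Given two levels on $D$, one is isomorphic to the other or to an element $L_\beta[X]$ of the other. The isomorphism is unique.
\item[(L3)] A level $M$ on $D$ has a satisfaction relation, and it has a \emph{successor} on $D$, obtained by applying the definability operator $\omega$ more times. The successor contains $M$ and its satisfaction relation as elements. Each of its elements is definable in it from elements of $M$.
\end{enumerate}
The proofs for $D=\N$ (see \cite[\S VII.4]{Sim}) apply without change. Indeed, the isomorphism is defined by recursion along the ordinals of one of the levels. The satisfaction relation and the successor are defined by recursion along $\N$, the elements of the successor being finite terms coded in $H$. All verifications are inductions on $D$-formulas. In light of (L2), we identify isomorphic levels.

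\begin{defi}[Tight]
A level $M$ is \emph{tight} if $H\in M$ and every element of $M$ is definable in $M$ from $H$ and elements of $H$. The \emph{code} of a tight level is its first-order theory, with constants for $H$ and for the elements of $H$.
\end{defi}

Codes are subsets of $D$. By (L3), a level contains the satisfaction relations of its smaller levels, and it therefore recognises which of them are tight.

\begin{lem}\label{codes}
The codes form a subset of $2^D$, and a functional recovers from each code $t$ the associated level $M_t$ on $D$. The tight levels form a non-empty chain without largest element.
\end{lem}
\begin{proof}
Given $t\subseteq D$, call a formula in one variable a \emph{name} if $t$ states that it has exactly one solution. Then $t$ is a code if and only if the following hold.
\begin{itemize}
\item The set $t$ is a complete consistent theory containing $\Lambda$, and each existential sentence in $t$ is witnessed by a name.
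\item In the resulting Henkin model $M_t$, the predicate $X$ is interpreted correctly, and the constant for $H$ denotes a level. The other constants list the elements of this level, isomorphically to $H$.
\item The model $M_t$ is well-founded.
\end{itemize}
We take the least name in each equivalence class, so that $M_t$ is a structure on $D$. The first two items are $D$-formulas and the third is decided by (S3).

The tight levels form a chain by (L2). By (L3), the successor of $H$ is tight, and so is the successor of any tight level.
\end{proof}

\subsection{From one stage to the next}
We now show that the union of the tight levels is again a stage. The point is that each of its elements has \emph{exactly one} representative, so that $\DOM_n$ can be used to search it.

\begin{thm}\label{next}
There is a stage $(D^+,H^+)$ with $D^+\subseteq 2^D$ such that $H^+$ is the union of all tight levels.
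\end{thm}
\begin{proof}
First of all, we choose representatives. Let $t$ be a code and $u$ a name. There is a least tight level containing the element named by $u$; it is $M_t$ or an element of $M_t$. Let $t'$ be its code and $u'$ the least name of that element with respect to $t'$. Put $\rep(t,u):=(t',u')$, coded as a subset of $D$. The map $\rep$ is given by a $D$-formula, since $M_t$ contains the satisfaction relations of its smaller levels. By (L2), two pairs have the same image under $\rep$ exactly when they name the same element. Let
\[
D^+:=\{(t,u):\text{$t$ is a code, $u$ is a name, and }\rep(t,u)=(t,u)\}.
\]
This is a subset of $2^D$ by Lemma \ref{codes}. For $z=(t,u)\in D^+$ and a name $v$, put $e_z(v):=\rep(t,v)$. Define $z'\in z$ to mean that $z'=e_z(v)$ for some $v$ with $M_t\models v\in u$. Define the canonical order $<$ and the predicate $X$ in the same way. These are $D$-formulas, and the resulting structure $H^+$ is the union of the tight levels.

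\smallskip

Secondly, the range of $e_z$ is a transitive initial segment of $H^+$ that contains $z$. A non-empty $F\subseteq D^+$ meets the range of some $e_z$. Pulling $F$ back along $e_z$ and using (L1), we see that $F$ has a $<$-least element. In particular, $H^+$ is well-founded, which gives (S2).

For (S1), consider the family
\[
G_F:=\{z\in D^+\cap F:\text{there is no name $v$ with $e_z(v)<z$ and $e_z(v)\in F$}\},
\]
indexed by the subsets $F$ of $D^+$. It is defined by a $D$-formula. The set $G_F$ consists of the least element of $F$ if $F\neq\emptyset$, and is empty otherwise. By $\DOM_n$, the set $D^+$ is searchable.

\smallskip

Finally, for (S3) we distinguish two cases. Suppose that some $f:D\to D^+$ has unbounded range. Then $(d,v)\mapsto e_{f(d)}(v)$ maps a subset of $D\times D$ onto $D^+$. A relation on $D^+$ is well-founded if and only if its pull-back is, and the latter is decided by (S3) for $D$.

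Suppose instead that every map from $D$ to $D^+$ is bounded. Let $R$ be ill-founded, as witnessed by $F$. Starting from an element of $F$, repeatedly take the least $R$-predecessor in $F$. The finite iterates exist by induction, since finite sequences are coded in $H^+$. They form a descending sequence, which is bounded and hence contained in the range of some $e_z$. Thus, $R$ is well-founded if and only if its pull-back along $e_z$ is well-founded for every $z\in D^+$. This is decided by (S3) for $D$ and (S1) for $D^+$.
\end{proof}

\begin{thm}\label{zfc}
The structure $H^+$ satisfies each axiom of $\ZFCm$.
\end{thm}
\begin{proof}
Only Collection and Separation require proof. By (L3), each tight level is the image of $H$ under a function in its successor. Since least witnesses are definable, Collection reduces to the following claim: every $f:H\to H^+$ that is definable over $H^+$ is bounded.

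Suppose that $f$ is a counterexample. Replace its parameter by the least one for which the same formula defines an unbounded function on $H$. Then $f$ is definable from $H$. As $D^+$ is searchable, $f$ is given by a functional. As in the previous proof, $D^+$ is the image of a subset of $D\times D$. Choosing least preimages, we obtain a copy of $H^+$ that is a level on $D$.

Any $z\in H^+$ lies in the least tight level containing $f(a)$, for some $a\in H$, and it has a name $u\in H$ there. Thus $z$ is definable in $H^+$ from $H$, $a$, and $u$. Hence $H^+$ is tight. By Lemma \ref{codes}, it is an element of a larger tight level, so $H^+\in H^+$. This contradicts well-foundedness.

\smallskip

For Separation, fix a formula $\varphi$. By Collection, a definable map sends each level in $H^+$ to the least larger level containing witnesses for the existential subformulas of $\varphi$, for all parameters from the former. Its finite iterates exist by induction on a $D^+$-formula, and they are bounded by Collection. Hence there are arbitrarily large levels in $H^+$ that reflect $\varphi$. A subset defined by $\varphi$ is definable over such a level, and therefore belongs to $H^+$.
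\end{proof}

Starting from $(D_0,H_0)$ and applying Theorem \ref{next} $n$ times, we obtain stages $(D_k,H_k)$ with $H_k\in H_{k+1}$ for $k<n$. The following lemma shows that later stages add no subsets to earlier ones.

\begin{lem}[Condensation]\label{cond}
Let $k\leq j<n$ and let $M$ be a level on $D_j$ with $H_k\in M$. Then every $A\in M$ with $A\subseteq H_k$ belongs to $H_{k+1}$.
\end{lem}
\begin{proof}
In this proof, `tight' refers to $H_k$. We may regard the tight levels as levels on $D_j$ and compare them to $M$ by (L2). If one of them includes $M$, we are done. Otherwise all of them are elements of $M$. They are then exactly the levels that $M$ recognises as tight, so their union $H_{k+1}$ is definable in $M$ from $H_k$.

Suppose that $M$ contains a subset of $H_k$ outside $H_{k+1}$. The least such subset $A$ is definable in $M$ from $H_k$. Let $t$ be the theory of $M$ with constants for $H_k$ and its elements. Its Henkin model is the substructure of $M$ definable from these constants, which is elementary and well-founded. Hence $t$ is a code. Since $A$ has a name and $t$ records which elements of $H_k$ belong to $A$, we have $A\in M_t\subseteq H_{k+1}$, a contradiction.
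\end{proof}

\subsection{The explosion}
We first record what each level of the principle yields.

\begin{thm}\label{level}
For $n\geq 1$, the system $\FIVEo+\BW_n$ proves every $\Pi^1_4$-sentence that is provable in $\ZFCm+\text{`$\pow^{n-1}(\omega)$ exists'}$.
\end{thm}
\begin{proof}
Let the sentence be $(\forall X)\psi(X)$ with $\psi\in\Sigma^1_3$. Fix $X$ and construct $H_n$, using Lemma \ref{dom}. By Theorem \ref{zfc}, $H_n$ satisfies $\ZFCm$.

Every element of $H_n$ lies in a level on $D_{n-1}$. By Lemma \ref{cond}, for $k<n$, every subset of $H_k$ in $H_n$ belongs to $H_{k+1}$. By induction on $k<n$, the $k$-th iterated power set of $\omega$ in the sense of $H_n$ is included in $H_k$. Since $H_{n-1}\in H_n$, Separation shows that $\pow^{n-1}(\omega)$ exists in $H_n$. As $X\in H_1$, we conclude that $H_n$ satisfies $\psi(X)$.

The natural numbers of $H_n$ are those of $H_0$, i.e.\ a copy of $\N$. Its reals are those of $H_1$. By Lemma \ref{cond} with $j=k=0$, these are exactly the reals that lie in some countable level, i.e.\ the reals of $L[X]$. Now, $\PCA{1}$ proves Shoenfield's theorem that $\Sigma^1_2$-formulas are absolute for $L[X]$ (\cite[VII.4.14]{Sim}). Hence $\Sigma^1_3$-formulas are upward absolute from $H_n$, and $\psi(X)$ holds.
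\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The system $\TT$ proves $(\Sus^2_1)$ and $\BW^\omega$. Conversely, let a $\Pi^1_4$-sentence be provable in $\TT+\AC$. Its proof involves finitely many types. For large enough $m$, the theory $\ZFCm+\text{`$\pow^{m}(\omega)$ exists'}$ proves that the full function spaces of these types exist and satisfy the axioms used. The sentence is therefore provable in this theory, and Theorem \ref{level} applies. The final claim follows because $\TT$ proves the consistency of $n$-th order arithmetic for each $n$.
\end{proof}

\section{The bigger picture}
We return to third-order arithmetic and to two further theorems studied in \cite{NS}. The first is far more explosive than previously known once a parameter is added, while the second is not explosive at all.

\subsection{Bounded variation}
The following principle mentions neither countability nor spaces of higher type.

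\begin{princ}[$\JD$]\label{jd}
Let $f:[0,1]^2\to\R$ be such that $f(x,\cdot)$ has bounded variation for each $x$. Then $f=g-h$ for some $g,h:[0,1]^2\to\R$ that are non-decreasing in the second variable.
\end{princ}

\begin{proof}[Proof of Theorem \ref{C}]
For the upper bound, $\exists^3$ defines the variation $g(x,y)$ of $f(x,\cdot)$ on $[0,y]$, and $h:=g-f$ is as required. The system $\RCAo+(\exists^3)$ proves $(\Sus_1^2)$ and is conservative over $\Z_2$ (\cite[Cor.\ 2.6]{Hun}).

\smallskip

For the lower bound, we first derive $\DOM_1$ for families indexed by reals. Modulo coding with $\exists^2$, we are given sets $G_x\subseteq(0,1)$ with at most one element, for $x\in[0,1]$. Let $f(x,\cdot)$ be the characteristic function of $G_x$, let $g,h$ be as in $\JD$, and put $u_x:=g(x,\cdot)+h(x,\cdot)$. If $y\in G_x$, then the non-decreasing function $u_x$ has a jump at $y$. Hence, for some $q\in\Q$,
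\[
y=\sup\{r\in\Q\cap[0,1]:u_x(r)<q\}.
\]
These suprema are given by $\exists^2$, uniformly in $x$ and $q$. Testing them for membership in $G_x$ decides whether $G_x\neq\emptyset$.

\smallskip

This fragment of $\DOM_1$ suffices for the proof of Theorem \ref{level} with $n=1$. Indeed, Lemma \ref{rec} for $D=\N$ uses families indexed by numbers. Property (S3) is not needed for $D_1$. The only subsets of $D_1$ that have to be searched are those defined by $D_1$-formulas with real parameters. By induction on the formula, these form families indexed by reals. Hence $\FIVEo+\JD$ proves all $\Pi^1_4$-theorems of $\ZFCm$, and in particular those of $\Z_2$.
\end{proof}

\subsection{The Cantor-Bernstein theorem}
We consider the following principle from \cite[\S2.3]{NS}.

\begin{princ}[$\CBN$]\label{cbn}
If $A\subseteq\R$ has an injection to $\N$ and contains an infinite sequence of distinct reals, then there is a bijection from $A$ to $\N$.
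\end{princ}

As in \cite{NS}, the bijection does not come with an inverse. A model of $\CBN$ with a bijection from $[0,1]$ to $\N$ is constructed there, but it satisfies all of $\Z_2$ and so does not bear on the conjecture. We instead leave the second-order part fixed and use the largest possible clone.

\begin{proof}[Proof of Theorem \ref{D}]
Let $(M,S)$ be a countable model of $\ACA$. Call $F:S\to S$ \emph{amenable} if, for each $x\in S$, the sequence $(F((x)_n))_{n\in M}$ is coded in $S$. The amenable maps form a clone; for (C3), note that a sequence of sequences is coded by a single sequence. If $(M,S)$ satisfies $\PCA{k}$, then the functional $\Sus^2_k$ is amenable. Consider the model provided by Lemma \ref{model}. Using $\exists^2$, we replace each real number by a canonical representative in $S$.

Let $A$ be a set in this model that contains an infinite sequence of distinct elements. We construct an amenable bijection from $A$ to $M$, with value $0$ outside $A$. This yields both $\CBN$ and a bijection from $[0,1]$ to $\N$.

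If $A$ is covered by a sequence in $S$, list $A$ without repetitions and map each element to its index. Otherwise, let a \emph{condition} be a family $(a_m)_{m\in I}$ of distinct elements of $A$, coded in $S$, such that $M\setminus I$ is unbounded. A condition can be extended in the following two ways.
\begin{itemize}
\item Given $m\notin I$, we can add $m$ to $I$. Indeed, some element of $A$ does not occur in the condition, since $A$ is not covered by a sequence.
\item Given $x\in S$, we can make all $(x)_k\in A$ occur in the condition. Indeed, $\{k:(x)_k\in A\}$ is coded in $S$ by amenability. We can thus list the missing elements without repetitions and assign them to every second element of $M\setminus I$.
\end{itemize}
Since $M$ and $S$ are countable, an increasing $\omega$-sequence of conditions meets all these requirements. Its union is a family $(a_m)_{m\in M}$ listing $A$ without repetitions. The map $a_m\mapsto m$ is a bijection from $A$ to $M$. On the elements of any sequence in $S$, it is determined by a single condition, and it is therefore amenable.

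The final claim follows by the completeness theorem.
\end{proof}

Let $\cocode_1$ state that a set of reals with a bijection to $\N$ can be enumerated. Over $\ACAo$, we have $\cocode_0\leftrightarrow[\CBN+\cocode_1]$ by \cite[\S2.3]{NS}. The following corollary shows that \emph{neither} half is explosive, which completes the answer to question (Q1) from \cite{NS}.

\begin{cor}
Both $\FIVEo+\CBN$ and $\FIVEo+\cocode_1$ are $\Pi^1_3$-conservative over $\PCA{1}$, while their union proves $\PCA{2}$.
\end{cor}
\begin{proof}
The claim for $\CBN$ is part of Theorem \ref{D}, and the claim for the union is the explosion from \cite{NSunc,NS}. Over a model of $\Sigma^1_2\textup{-}\AC_0$, the maps with a $\Sigma^1_2$-graph form a clone containing the Suslin functional. The associated model satisfies $\sys{QF-AC}^{0,1}$, and hence $\cocode_1$. Finally, $\Sigma^1_2\textup{-}\AC_0$ is $\Pi^1_3$-conservative over $\PCA{1}$ by \cite[\S IX.4]{Sim}.
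\end{proof}

\subsection{Open problems}
We finish with two questions. First of all, the explosion in Theorem \ref{B} stops at $\TT$ only because the language has no further types. Is there a predicatively reducible version of $\BW^\omega$ for dependent types that the Suslin functional takes to the strength of $\sys{ZFC}$?

\smallskip

Secondly, $\BW^\omega$ provides suprema for families that consist of countable sets. One may instead postulate a single total functional that is defined on all subsets of $2^\N$ and is correct on the countable ones. The proof of Theorem \ref{A} does not cover this principle. What is its strength over $\ACAo$?

\end{document}
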